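# Exact Phase Boundaries and a 3/2 Law for Permanence Times in Networked Excitable Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically an attractor network with silent nodes and fast, activity-dependent weights, in the thermodynamic limit at small positive load $\alpha$ and low temperature. We determine the limiting boundary of the memory phase, which is built from a devil's staircase. Along its steps there opens a strip of irregular behavior, whose two edges we find with sharp constants. For the parameters simulated by de Franciscis, Torres and Marro, the transition tends to a fraction $0.4563\ldots$ of active nodes, with a correction of order $\sqrt{\alpha\ln(1/\alpha)}$. We then prove that, when the activity is spread over many patterns, the permanence times of the local signals obey an explicit power law with exponent exactly $3/2$. This law requires no fine tuning.

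## 1 Introduction

An attractor network stores patterns of activity in its weights and restores them from degraded copies [2,3]. When the weights weaken rapidly with activity and only a fraction $\rho$ of the nodes responds at each time, the stored patterns may become unstable. The resulting model has been proposed as a caricature of excitable media. For finitely many patterns it has been studied through a mean-field map, which shows period doubling and chaos [4–6].

De Franciscis, Torres and Marro [1] (see also [7]) explored it by simulation. They found memory at small $\rho$, pattern–antipattern oscillations at large $\rho$, and irregular roaming in between. The onset of roaming moved with the load and appeared to approach $\rho\simeq0.5$ in large systems. Near it, the times that a local signal spends beyond a cutoff had a distribution $\Delta\tau^{-\beta}$, with fitted exponents from about 1 to 1.4. They suggested a limiting exponent between 1.5 and 2. To our knowledge, neither the transition at extensive load nor the exponent has since been derived.

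In this paper we derive both, for the stochastic network itself. Theorem 1 gives the limiting phase diagram, Theorem 2 gives the edges of the irregular strip, and Theorem 3 gives the law of permanence times.

Several ingredients are borrowed. Our scalar map is a contracted rotation, whose staircase is classical [8,9]. Estimates uniform over network states go back to [10], and the spread state is a dynamical relative of the spin-glass state of [3]. Random walks have long been used to model neural waiting times [11,12], and scale-free statistics without tuning were discussed in [13]. Here the random walk is derived from the microscopic dynamics.

## 2 Definition of model

There are $N$ nodes $\sigma_i=\pm1$ and $P=\alpha N$ patterns with independent, unbiased entries $\xi_i^\mu=\pm1$. Write $\xi_i\in\mathbb R^P$ for the entries at node $i$, and $m=N^{-1}\sum_i\sigma_i\xi_i$ for the vector of overlaps. The Hebbian signal and the gain are
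$$h_i=\xi_i\cdot m-\alpha\sigma_i,\qquad g=1-\frac{1-\Phi}{1+\alpha}|m|^2 .$$
At each step, $\lfloor\rho N\rfloor$ randomly chosen nodes are redrawn independently with means $\tau_i=\tanh(gh_i/T)$. This is the large-$N$ form of the model, Eq. (6) of [1]. We take $\Phi<1$, $0<\rho<1$ and $T>0$, and put
$$a=1-\rho,\quad r=(1-\Phi)^{-1/2},\quad c=\sqrt{2/\pi},\quad \varepsilon=T+\sqrt\alpha,\quad L=\ln(1/\varepsilon).$$

We let $N\to\infty$ first and $\varepsilon\to0$ afterwards. "With high probability" refers to this double limit. The symbols $o$ and $O$ refer to the second limit, and $\tilde O$ also ignores powers of $\ln(1/\alpha)$. Terms that vanish as $N\to\infty$ are dropped. An *exponential time* means $e^{c'N}$, with $c'>0$ independent of $N$.

A superscript $\perp$ removes the first component of a vector. A *cue of overlap* $x_0$ is an initial state with $m^1(0)\to x_0$, such that $(\sigma(0),\xi^1)$ is independent of the other patterns. Let $\pi$ be the law of $\xi_i$, and $\pi_N$ the empirical law over the nodes.

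**Lemma 1.** With probability tending to one as $N\to\infty$, the following hold for small $\alpha$.

(a) The pattern matrix has norm at most $3\sqrt N$. If $|\theta_i|\le1$ and $N^{-1}\sum|\theta_i|\le p$, with $\alpha\le p\le1$, then $|N^{-1}\sum\theta_i\xi_i|\le Cp\sqrt{\ln(e/p)}$.

(b) For fixed $k$, every Boolean combination $A$ of $k$ half-spaces satisfies
$$|\pi_N(A)-\pi(A)|\le\sqrt{\alpha'\pi(A)}+\alpha',\qquad\alpha'=C_k\,\alpha\ln(1/\alpha).$$

(c) For the same sets, $\left|\int_A\xi\,d(\pi_N-\pi)\right|=\tilde O(\sqrt{\alpha\pi(A)}+\alpha)$.

*Proof.* (a) The norm bound is standard [14]. With $l=\lceil pN\rceil\ge P$, the vector $\theta$ is a convex combination of vectors with $l$ entries $\pm1$ and the rest zero. There are at most $(2eN/l)^l$ of these. Apply Hoeffding's inequality and a union bound over them, over $l$, and over a $\frac12$-net of $5^P$ unit vectors.

(b) The Vapnik–Chervonenkis relative deviation inequality [15] gives $|\pi_N-\pi|\le\sqrt{x\max(\pi,\pi_N)}$ throughout a class of sets, except with probability $8\mathcal S e^{-Nx/4}$. Here $\mathcal S$ is the largest number of subsets that the class cuts from $2N$ points. In our case $\ln \mathcal S=O(P\ln(1/\alpha))$, so we may take $x=\alpha'$.

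(c) Fix a unit vector $u$ and truncate $\xi\cdot u$ at $\pm2\sqrt{\ln(1/\alpha)}$. Write the truncated function as an integral of indicators of half-spaces and apply (b). Truncation affects a fraction $\tilde O(\alpha)$ of the nodes, by (b), and these contribute $\tilde O(\alpha)$, by (a). ∎

**Lemma 2.** Define the updating noise $\eta$ by
$$m(t+1)=a\,m(t)+\rho N^{-1}\textstyle\sum_i\tau_i\xi_i+\eta_{t+1}.\tag{1}$$
Let $V=N^{-1}\sum_i[1-(a\sigma_i+\rho\tau_i)^2]$. Fix $\delta>0$ and a bounded vector $u$ determined by the patterns and the history up to time $t$. Except with exponentially small probability,
$$|\eta_{t+1}\cdot u|\le\delta,\qquad\big||\eta_{t+1}|^2-\alpha V\big|\le\delta .$$

*Proof.* Suppose first that nodes are active independently with probability $\rho$. The new spins are then independent with means $a\sigma_i+\rho\tau_i$. The two bounds follow from the Hoeffding and Hanson–Wright inequalities [14], using the norm bound in Lemma 1(a). The two ways of choosing active nodes can be coupled to differ in at most $\delta'N$ nodes, except with exponentially small probability. This changes $m(t+1)$ by at most $6\sqrt{\delta'}$, and $\delta'$ is arbitrary. ∎

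Call a vector *flat* if its largest component tends to zero as $N\to\infty$. By Lindeberg's theorem, the projections of $\xi$ on finitely many bounded flat vectors are asymptotically jointly Gaussian under $\pi$.

**Lemma 3.** Fix $t$, $\alpha$ and $T$. If the network starts from a cue, $m^\perp(t)$ is flat in probability. If the initial state is independent of all patterns, so is $m(t)$.

*Proof.* For each pattern $\mu$ concerned, run a copy of the network with that pattern deleted from $h$ and $g$. Use the same initial state, active nodes and uniform random numbers. The copy is independent of $\xi^\mu$, so its overlap with $\xi^\mu$ is at most $N^{-1/4}$, simultaneously for all $\mu$ and all times up to $t$.

Let $d_s$ be the largest fraction of nodes in which a copy differs from the network at time $s$. Then $|m^\mu(s)|\le N^{-1/4}+2d_s$. By the norm bound, the two values of $gh_i$ differ by $O(\sqrt{d_s}+N^{-1/4})$ in quadratic mean. Hoeffding's inequality and a union bound give
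$$d_{s+1}\le d_s+C_T(\sqrt{d_s}+N^{-1/4}).$$
Since $d_0=0$, we get $d_t\to0$. ∎

## 3 Phases and diagrams

The overlap with the cued pattern will be compared with the orbit $x_{t+1}=f(x_t)$ of
$$f(x)=ax+\rho\,\mathrm{sgn}(x)\,\mathrm{sgn}(r-|x|).$$
A positive cycle of $f$ represents *memory*. A cycle that changes sign represents a *pattern–antipattern oscillation*.

For a reduced fraction $\omega=k/q\in(0,1)$, define
$$\mu_+(\rho,\omega)=1-2\rho^2\sum_{j\ge1}a^{j-1}\lceil j\omega\rceil,\qquad \mu_-=\mu_+-\frac{2\rho^2a^{q-1}}{1-a^q}.$$
We call $(\mu_-,\mu_+)$ the *plateau* of $\omega$. For $\rho<1/2$, let $\ell(\rho)$ be the left end of the plateau containing $0$, with $\ell=0$ if there is none. Set
$$\Phi_c(\rho)=1-\frac{a^2}{(\rho+\ell(\rho))^2}\quad(\rho<\tfrac12),\qquad \Phi_c(\rho)=0\quad(\rho\ge\tfrac12).$$

**Theorem 1.** For almost every $(\Phi,\rho)$, the following hold.

(i) For all but countably many $x_0\in(0,1]$, the orbit $x_t$ converges to a cycle. With high probability, a network started from such a cue satisfies $|m^1(t)-x_t|\le\varepsilon$ and $|m^\perp(t)|\le3\varepsilon$ for an exponential time.

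(ii) A memory cycle exists if and only if $\Phi>\Phi_c(\rho)$. Its mean overlap is $1$ if $\Phi>0$. If $\Phi<0$, it is $1-2\omega$, where $ar-\rho$ lies in the plateau of $\omega$.

(iii) For $\Phi<0$, memory exists if $\rho<[1+(1-\Phi)^{1/2}]^{-1}$, and does not exist if $\rho>[1+(1-\Phi)^{1/4}]^{-1}$.

In particular, the limiting threshold lies strictly below $1/2$ for every $\Phi<0$.

The proof needs to know how small an overlap can be without being disturbed by noise. The relevant scale is
$$w=\begin{cases}\sqrt{2\alpha L},&T\le\sqrt{2\alpha/L},\\[2pt] TL/2+\alpha/T,&\text{otherwise.}\end{cases}$$
With $\vartheta=\min\{2/T,\sqrt{2L/\alpha}\}$ and $A=\alpha\vartheta^2/2$, we have
$$\vartheta w=L+A,\qquad A\le L,\qquad \vartheta\varepsilon\le2+\sqrt{2L}.\tag{2}$$
Write $v=m^\perp$, $\gamma=N^{-1}\sum_i\xi_i^1\xi_i^\perp$ and $z=v-m^1\gamma$. Note that $|\gamma|^2\to\alpha$.

**Lemma 4.** Fix a small $\delta>0$. Suppose that $|x_t|\ge(1+\delta)w$ and $\big||x_t|-r\big|\ge\delta$ for all $t<t_1$, where $t_1$ is at most an exponential time. With high probability, for all $t\le t_1$,
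$$|m^1(t)-x_t|\le\varepsilon^{1+\delta/8},\qquad \Big||z(t)|-\sqrt{\alpha(1-x_t^2)}\Big|\le\varepsilon^{1+\delta/8}.$$

*Proof.* At $t=0$ this is the law of large numbers. Assume it at time $t$. Put $x=m^1$, $S=\mathrm{sgn}(gx)$ and $Y_i=\mathrm{sgn}(x)\,\xi_i^1\,\xi_i^\perp\cdot v$. An active node fails to take the value $S\xi_i^1$ with probability
$$p_i=\Big[1+\exp\big(2|g|(|x|+Y_i\pm\alpha)/T\big)\Big]^{-1},\tag{3}$$
where the sign depends on $\sigma_i$. Let $p=N^{-1}\sum p_i$ and $b=N^{-1}\sum p_iS\xi_i^1\xi_i^\perp$. Equation (1) reads
$$x'=ax+\rho S(1-2p)+\eta^1,\qquad v'=av+\rho S\gamma-2\rho b+\eta^\perp.\tag{4}$$

For $0\le\vartheta'\le2|g|/T$, we have $p_i\le\min\{1,e^{-\vartheta'(|x|-\alpha+Y_i)}\}$. Apply Lemma 1(b) to the level sets of this monotone function of $Y_i$, and use $\mathbb Ee^{-\vartheta'Y}\le e^{\vartheta'^2|v|^2/2}$. This gives
$$p\le2\exp\big[-\vartheta'(|x|-\alpha)+\vartheta'^2|v|^2/2\big]+\tilde O(\alpha).\tag{5}$$
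There are two cases.

- If $|x|\le\sqrt\varepsilon$, then $g=1-o(1)$ and $|v|=\sqrt\alpha+o(\varepsilon)$. Take $\vartheta'=g\vartheta$. By (2), the exponent in (5) is at most $-(1+\delta)(L+A)+A+o(L)$.
- If $|x|>\sqrt\varepsilon$, then $|g|$ is bounded below and $|v|\le3\varepsilon$. Take $\vartheta'=|g|/\varepsilon$.

In both cases $p\le\varepsilon^{1+\delta/4}$. Lemma 1(a) then gives $|b|=O(\varepsilon^{1+\delta/4}\sqrt L)$.

Use Lemma 2 with tolerance $\varepsilon^3$. The bound on $m^1$ propagates by (4), since $a<1$. Also
$$z'=az+\eta^\perp+O(\varepsilon^{1+\delta/4}\sqrt L),\qquad |az+\eta^\perp|^2=a^2|z|^2+2a\rho\alpha(1-Sx_t)+O(\varepsilon^3).$$
Compare this with the identity $1-x_{t+1}^2=a^2(1-x_t^2)+2a\rho(1-Sx_t)$. For $B\ge0$, the map $Z\mapsto\sqrt{a^2Z^2+B}$ is $a$-Lipschitz, so the bound on $z$ propagates too. Each step fails with exponentially small probability. ∎

*Proof of Theorem 1.* For $\Phi>0$ we have $r>1$ and $x_t\to1$, so Lemma 4 applies. Let $\Phi<0$.

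(i) The modulus $|x_t|$ evolves by the contraction $ax+\rho$ below $r$, and by $|ax-\rho|$ above $r$. Both map $[-1,2]$ into its interior. For any such pair of contractions and almost every switching point $r$, every orbit has a periodic limit set [16].

The possible periodic points form a countable set independent of $r$, so they avoid almost every $r$. A cycle through $0$ forces $\rho$ to be algebraic. Only countably many orbits hit $0$ or $\pm r$. All remaining orbits stay a positive distance from these three points, and Lemma 4 applies.

(ii) On positive numbers, $f$ agrees with $K(x)=ax+\rho\,\mathrm{sgn}(r-x)$. Every orbit of $K$ enters $[ar-\rho,ar+\rho)$, where $K$ is affinely conjugate to a contracted rotation $y\mapsto\{ay+\text{const}\}$. A periodic orbit of a contracted rotation attracts all orbits [9].

For $\omega=k/q$, put
$$X_l=1+2\rho^2\sum_{j\ge1}a^{j-1}\lfloor(l-jk)/q\rfloor .$$
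These numbers increase strictly with $l$. They satisfy $X_{l+q}=X_l+2\rho$, and $X_{l+k}=aX_l+\rho$ for $0\le l<q$. Moreover $X_0=\mu_+$ and $X_{-1}=\mu_-$.

Thus $X_0,\dots,X_{q-1}$ is a cycle of $K$ when $X_{q-k-1}<r<X_{q-k}$, that is, when $ar-\rho$ lies in the plateau. Its minimum is $\mu_+$. It has $k$ downward steps, so its mean is $1-2\omega$.

The plateaus are disjoint, because $\lfloor j\omega\rfloor+1\le\lceil j\omega'\rceil$ for $\omega<\omega'$. They lie in $(-1,1-2\rho)$. The Lambert series $\sum_{q\ge1}\varphi(q)a^q/(1-a^q)=a/\rho^2$, with $\varphi$ Euler's function, shows that their total length is $2a$. They therefore fill this interval up to a null set.

It follows that, almost everywhere, memory exists exactly when the plateau of $ar-\rho$ has a positive right end. This is impossible for $\rho\ge1/2$. For $\rho<1/2$ it means $ar-\rho>\ell$. A plateau containing $0$ has $q\ge3$, since $\mu_+<1-2\omega$, and so has length below $2\rho/3$. Hence $\rho+\ell>0$, and the condition is $\Phi>\Phi_c$.

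(iii) The first condition says that $ar-\rho>0$. Conversely, a memory cycle contains a point of $(r,ar+\rho)$ with positive image. This requires $a^2r>\rho^2$. ∎

## 4 The onset of irregularity

Irregular behavior appears where the minimum $\mu_+$ of a memory cycle reaches zero. We first show that this happens at a single value of $\rho$.

Fix $\omega=k/q<1/2$, and let $n_j=\lfloor j/\omega\rfloor$. Rearranging the series gives $\mu_+=1-2\rho\Sigma$, with $\Sigma=\sum_{j\ge0}a^{n_j}$. The sequence $n_j$ is superadditive, so $\sum_{n_j\ge l}a^{n_j}\le a^l\Sigma$. This is strict for $l=1$, since $n_1\ge2$. Summing over $l\ge1$ gives $\sum n_ja^{n_j}<a\Sigma/\rho$, which says that $\partial_\rho\mu_+<0$.

Now $\mu_+\to1-2\omega$ as $\rho\to0$, and $\mu_+<0$ at $\rho=1/2$. Hence $\mu_+$ has a unique zero $\rho_\omega$, and it is simple. The *step* of $\omega$ is the segment of the phase boundary on which $\rho=\rho_\omega$ and $\mu_-<ar-\rho<0$.

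Fix $\Phi$ on this step. Put
$$\Gamma=-\partial_\rho\mu_+(\rho_\omega,\omega),\qquad\lambda=(1-\rho_\omega)^q,\qquad s_+=\frac{1+\lambda}{1-\lambda}.$$
Let $\mathcal B$ be the set of $x_0\in(0,1)$ whose orbit at $\rho=\rho_\omega$ stays positive and avoids $r$. Apart from countably many, the other cues change sign in bounded time, by Lemma 4.

**Theorem 2.** Let $\rho=\rho_\omega+sw/\Gamma$, with $s$ fixed. Draw the overlap of the cue uniformly from $\mathcal B$. With high probability:

(a) If $s<-1$, the network approaches the memory cycle, and $m^1$ stays positive for an exponential time.

(b) If $s>-1$, then $m^1$ becomes negative within $O(L)$ steps.

(c) If $-1<s<s_+$ and $T\le\alpha$, the pattern is lost. At some time $t_*=O(L)$,
$$|m|=c\rho+o(1),\qquad |m^1|\le L^{-1/3}|m|,\qquad m^\perp\text{ is flat}.$$

If $s>s_+$, a suitably chosen cue instead produces a pattern–antipattern oscillation of period $2q$, which lasts an exponential time with high probability.

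*Proof. The scalar orbit.* There is $\bar x>0$ such that, for $\rho$ near $\rho_\omega$,
$$f^q(y)=a^qy+(1-a^q)\mu_+\qquad(0<y<\bar x),$$
and the intermediate points stay away from $0$ and $r$. Every orbit from $\mathcal B$ converges to the critical cycle, so it enters $(0,\bar x)$. We may therefore draw $x_0$ from a compact interval that is carried affinely into $(0,\bar x)$ in a fixed number of steps, since such intervals cover $\mathcal B$.

Let $y_n$ be the successive passages near zero. Since $\mu_+=-(s+o(1))w$, the ratios $|y_n|/w$ evolve, up to $o(1)$ changes in the coefficients, by the contraction
$$Q\mapsto|\lambda Q-(1-\lambda)s|.$$
Its fixed point is $-s$ for $s\le0$, and $s/s_+$ for $s\ge0$. In the second case the sign alternates at each passage.

If $s<-1$, the passages decrease to a value above $(1+\delta)w$ for some $\delta>0$, and Lemma 4 proves (a). If $s>s_+$, start on the alternating cycle. Lemma 4 proves the final assertion.

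Now let $s>-1$. After $O(L)$ passages, $|y_n|/w$ first falls below a large fixed constant. At that moment it has a bounded density, because $y_n-\mu_+=a^{qn}(y_0-\mu_+)$ until then. A bounded number of further passages brings it below a fixed number less than $1$ if $s<s_+$, or changes the sign if $s\ge s_+$. The densities remain bounded during these passages.

Except with probability $O(\delta)$, therefore, one of two things happens. Either the sign changes while Lemma 4 applies, which gives (b) and need only be considered for $s\ge s_+$. Or Lemma 4 applies up to a passage time $t_1$ with
$$\delta w\le|x_{t_1}|\le(1-\delta)w .$$
We treat this second case, and let $\delta\to0$ at the end.

*Errors at time $t_1$.* We claim that
$$\varepsilon^{1-\delta/2}\le p\le\varepsilon^{\delta^2/3}.\tag{6}$$
The upper bound is (5) with $\vartheta'=\delta\vartheta/2$.

For the lower bound, put $\theta=1-\delta/2$ and $y=\theta\vartheta\sqrt\alpha$. The vector $v$ is flat. By Lemma 1(b), a fraction at least $e^{-\theta^2A-o(L)}$ of the nodes has $Y_i\le\alpha-|v|y$. For these nodes, (2) gives
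$$\vartheta(|x|+Y_i+\alpha)\le(1-\delta)(L+A)-2\theta A+o(L)=(1-\delta)L-A+o(L).$$
If $A=L$, this is negative, and $p_i\ge1/2$. Otherwise $\vartheta=2/T$, and we can insert the bound in (3), using $g\le1$. In both cases
$$\ln(1/p)\le\theta^2A+[(1-\delta)L-A]_++o(L)\le\theta^2L+o(L).$$
This proves (6).

*The next passage.* During the following $q-1$ steps, $|m^1|$ and $|g|$ are bounded below. Also $|v|\le\varepsilon^{\delta^2/4}$, by (4) and Lemma 1(a). Equation (5) with $\vartheta'=|g|\varepsilon^{-\delta^2/4}$ shows that these steps add errors of size $o(\varepsilon)$. With $S$, $p$ and $b$ evaluated at $t_1$, iteration of (4) gives
$$m^1(t_1+q)=-2\rho a^{q-1}Sp+O(w),\qquad v(t_1+q)=-2\rho a^{q-1}b+O(\varepsilon).$$
Since $p\gg w$ by (6), the sign of $m^1$ has reversed. This proves (b).

Suppose now that $T\le\alpha$, so $w=\sqrt{2\alpha L}$. By (3), nodes with $Y_i>-\delta w/2$ have $p_i\le\alpha^2$. Since $b\cdot v=N^{-1}\sum p_iY_i$, we obtain $|b|\ge\delta p\sqrt L/3$. At time $t_1+q$, therefore,
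$$|m^1|/|m|=O(\delta^{-1}L^{-1/2}),\qquad \sqrt\alpha\le|m|\le\varepsilon^{\delta^2/4}.$$
One more step gives (c), by Eqs. (7) and (9) below, whose proofs do not use this theorem. ∎

For $\omega=1/4$ we have $\mu_+=1-2/(1+a+a^2+a^3)$. Thus $1-\rho_\omega$ is the real root of $a+a^2+a^3=1$. The step covers $-1.015<\Phi<-0.420$, which includes the values $-0.5$, $-0.7$ and $-0.8$ used in [1]. To leading order in $w$, the strip is
$$0.4563-0.672\,w<\rho<0.4563+0.801\,w .$$

For $N=1600$, $P=5$ and $T=0.01$, these expressions equal $0.37$ and $0.56$. Ref. [1] places the transition near $0.37$ for $\Phi=-0.8$. For $\Phi=-0.5$ it shows irregular behavior at $\rho=0.50$ and pure oscillation at $0.60$. For $P=20$ our lower edge is $0.30$, against the reported $0.325$. Since only the leading order is proved, agreement this close is partly fortunate.

## 5 Times of permanence

Fix a cutoff $h_0>0$. As in [1], a *permanence interval* of node $i$ is a maximal run of times during which $h_i>h_0$, or during which $h_i<-h_0$. Let $\mathcal N(l)$ count the intervals of length at least $l$ that begin at times $1,\dots,t_{\rm obs}$, summed over all nodes.

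A state spread over many patterns turns out to follow the scalar map with threshold $\tilde r=r/c$. Assume
$$\Phi<1-\pi/2,\qquad \rho<\tilde r/(1+\tilde r).$$
Then $\tilde r<1$, and this map preserves positivity. In this section, $x_t$ denotes its orbit starting from the value $\rho$, and we write $x_{t+1}=ax_t+\rho S_t$.

For almost all parameters, the orbit avoids $\tilde r$ and converges to a cycle inside a plateau. From now on, $q$ and $x_{\min}$ denote the period and minimum of that cycle. Define
$$\kappa=\frac\rho c\sum_{\rm cycle}\frac{S_t}{x_{t+1}},\qquad \nu=\frac{2a\rho}{c^2}\sum_{\rm cycle}\frac{1-S_tx_t}{x_{t+1}^2}>0,\qquad y_0=\frac{h_0}{c\,x_{\min}}.$$
Call the parameters *regular* if, in addition, $\kappa\ne0$. For each rotation number, $c\kappa/\rho$ is a rational function of $\rho$ that tends to $q$ as $\rho\to0$. Almost all parameters in the region above are therefore regular.

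**Theorem 3.** Let $0<T\le\alpha$, and let $t_{\rm obs}\ge1/\alpha$ be independent of $N$. Suppose that one of the following holds.

(i) The pair $(\Phi,\rho)$ is regular, and the initial state is independent of the patterns.

(ii) The network starts from a cue as in Theorem 2(c), and $(\Phi,\rho_\omega)$ is regular with $\kappa<0$. The constants above are then evaluated at $\rho_\omega$.

For each fixed $n\ge1$, with high probability,
$$\frac{\mathcal N(nq)}{N\,t_{\rm obs}}=(1+o(1))\,\frac{e^{-y_0^2/2}}{\pi q}\sqrt{\frac{\nu\alpha}{n}} .$$
Hence, among intervals lasting at least one period, the fraction lasting exactly $n$ whole periods tends to
$$n^{-1/2}-(n+1)^{-1/2}\sim\tfrac12\,n^{-3/2}.$$

Case (ii) applies on the step $\omega=1/4$ for almost every $\Phi\in(-1.015,-0.6]$. Indeed, there $\rho/a<\tilde r<1-a^8$, so a run of upward steps has length at most 8. Such a run contributes at most $\sum_{l\le8}(1-a^l)^{-1}\le8+a/\rho^2<10.7$ to $c\kappa/\rho$. Each downward step contributes at most $-1/(a-\rho)<-11.4$.

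*Proof.* **Step 1: the landscape of directions.** Put $\theta=L^{-1/4}$. Call a unit vector $u$ *spread* if $|u_1|\le\theta$ and $u^\perp$ is flat. Define
$$G(u)=\frac1N\sum_i\xi_i\,\mathrm{sgn}(\xi_i\cdot u),\qquad E(u)=\frac1N\sum_i|\xi_i\cdot u|,$$
$$D(u)=G(u)-E(u)u,\qquad \Delta(u)=|D(u)|+\sqrt\alpha .$$
The vector $D$ is the gradient of $E$ on the sphere.

We first compute the population mean of $G$, adapting an argument of [17]. Let $\phi$ be the standard normal density. For a flat unit vector $u'$ and a real $y$, consider $J=\mathbb E[\xi\,1\{\xi\cdot u'>y\}]$. Each component is bounded by the probability of a slab of vanishing width, so $J$ is flat. The central limit theorem gives $J\cdot u'\to\phi(y)$. It also gives $\limsup|J|\le\phi(y)$, since $\xi\cdot J/|J|$ is asymptotically normal, and among events of given probability a half-line maximizes its integral. Thus $J=\phi(y)u'$ in the limit.

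Let $e_1$ be the first basis vector. Conditioning on $\xi^1$ and using Lemma 1(c), we find for spread $u$
$$G(u)=\psi(u_1)u+\psi'(u_1)(e_1-u_1u)+R(u),\qquad |R(u)|=\tilde O(\sqrt\alpha).\tag{7}$$
Here, with $W$ standard normal,
$$\psi(y)=\mathbb E\big|y+\sqrt{1-y^2}\,W\big|=c\,[1+y^4/12+O(y^6)].$$

The signs of $\xi\cdot u$ and $\xi\cdot u'$ differ with probability $\tilde O(|u-u'|+\alpha)$. Lemma 1(c) therefore also gives $|R(u)-R(u')|=\tilde O(\sqrt{\alpha|u-u'|}+\alpha)$. The term containing $\psi'$ in (7) has Lipschitz constant $O(\theta^2)$. Consequently, for spread vectors with $|u'-u|=O(\Delta(u))$,
$$D(u')=D(u)+o(\Delta),\qquad E(u')-E(u)=D(u)\cdot(u'-u)+o(\Delta^2).\tag{8}$$
The second relation follows by integrating the first along a great circle.

**Step 2: motion of the direction.** Write $u_t=m(t)/|m(t)|$. Suppose that $u_t$ is spread, $|m|\ge\sqrt\alpha/2$, and $|g|$ is bounded below. Then $\tau_i=\mathrm{sgn}(g\,\xi_i\cdot u_t)+O(\alpha^2)$ outside a slab $|\xi_i\cdot m|=\tilde O(\alpha)$. This slab contains a fraction $\tilde O(\alpha/|m|)$ of the nodes. By (1) and Lemma 1,
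$$m(t+1)=a\,m(t)+\rho\,\mathrm{sgn}(g)\,G(u_t)+\eta_{t+1}+\tilde O(\alpha/|m|).\tag{9}$$

In case (i), $m(0)$ is flat and $|m(0)|^2\to\alpha$. So the conclusion of Theorem 2(c) holds at $t_*=1$. In either case, set $x_{t_*}=\rho$.

By Lemma 2, $\eta_{t+1}$ has norm at most $\sqrt\alpha$ and is orthogonal to any given vector determined at time $t$. While $u_t$ remains spread, induction gives $|m(t)|=cx_t+o(1)$ and $\mathrm{sgn}(g)=S_t$. More precisely, with $\Delta_t=\Delta(u_t)$,
$$|m(t+1)|=a|m(t)|+\rho S_tE(u_t)+o(\Delta_t),\tag{10}$$
$$u_{t+1}-u_t=\frac{\rho S_tD(u_t)+\eta_{t+1}}{c\,x_{t+1}}+o(\Delta_t).\tag{11}$$

Choose $t_0=t_*+L^{1/4}+O(1)$ at the phase where the cycle is minimal. Call the times $t_j=t_0+jq$ *marked*.

The quantity $\chi_t=N^{-1}\sum_i\sigma_i(t)\,\mathrm{sgn}(\xi_i\cdot u_t)$ satisfies $\chi_{t+1}=a\chi_t+\rho S_t+o(1)$. This follows from Hoeffding's inequality and the fact that $u_t$ moves by $o(1)$. Hence $\chi_t=x_t+o(1)$ for $t\ge t_0$, and Lemma 2 gives
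$$|\eta_{t+1}|^2=2a\rho\alpha\,(1-S_tx_t+o(1)).$$

Put $U_j=u_{t_j}$ and $D_j=D(U_j)$. Summing (11) over a period and using (8),
$$U_{j+1}-U_j=\kappa D_j+Z_j+o(\Delta_{t_j}),\qquad |Z_j|^2=(\nu+o(1))\alpha .\tag{12}$$
Here $Z_j=\sum\eta_{t+1}/(cx_{t+1})$, summed over that period. It is orthogonal to $e_1$ and to $U_l$, $D_l$ and $Z_{l-1}$ for $l\le j$.

**Step 3: the drift dies out.** Equations (8) and (12) give
$$E(U_{j+1})-E(U_j)=\kappa|D_j|^2+o(|D_j|^2+\alpha).\tag{13}$$

We check that the direction stays spread. In case (i), this is Lemma 3. In case (ii), the direction moves by $O(\theta^2)$ between $t_*$ and $t_0$, so $|u_1|\le\theta/4$ at $t_0$. Afterwards there are two possibilities at each marked time.

- If $|u_1|\le\theta/4$, one period leaves $|u_1|\le\theta/3$.
- If $|u_1|>\theta/4$, then $|D|\gg\sqrt\alpha$ by (7). Since $\kappa<0$, Eq. (13) shows that $E$ decreases.

As $E=\psi(u_1)+o(\theta^4)$, it follows inductively that $E(U_j)\le\psi(\theta/3)+o(\theta^4)$. Thus $|u_1|\le\theta/2$ at marked times, and the direction is spread throughout.

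Now sum (13) over the $M\simeq t_{\rm obs}/q$ observed periods. The left side telescopes to $o(1)$, and $M\alpha$ is bounded below. Since $\kappa\ne0$,
$$M^{-1}\textstyle\sum_j|D_j|^2=o(\alpha).\tag{14}$$

Let $d_t=|m(t+q)|-|m(t)|$. Equations (8) and (10) give $|d_{t+1}|\le a|d_t|+o(\Delta_t)$. By (14), the quantities
$$\Lambda_j=|D_j|+\textstyle\sum_{l<n}|d_{t_{j+l}}|$$
therefore have average $o(\sqrt\alpha)$. Each is also $o(1)$.

**Step 4: counting intervals.** Consider the window $[t_j,t_{j+n+1}]$. Apart from a fraction $o(\Delta_{t_j})$ of the nodes, $\xi_i\cdot u_t$ varies by at most $\Delta_{t_j}^{1/2}$ in this window. This follows from Lemma 1(b) and Hoeffding's inequality. An exceptional node starts at most one interval of length at least $q$ in $(t_j,t_{j+1}]$.

For the other nodes, $h_i>h_0$ at one marked time implies $h_i>h_0$ at all unmarked times of the window, because $x_{\min}$ is a strict minimum of the cycle. Every interval of length at least $q$ contains a marked time. Thus such a node begins a positive interval of length at least $nq$ in $(t_j,t_{j+1}]$ exactly when
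$$h_i(t_j)\le h_0<h_i(t_{j+k}),\qquad k=1,\dots,n.\tag{15}$$

The term $\alpha\sigma_i$ shifts the thresholds by at most $\alpha$, which changes probabilities by $O(\alpha)$. So (15) is sandwiched between intersections of $n+1$ half-spaces. Their normals are given by (12):
$$m(t_{j+k})/|m(t_j)|=U_j+Z_j+\dots+Z_{j+k-1}+O(\Lambda_j)+o(\sqrt\alpha).$$
By Lemma 3, we may compute their probability with $\xi^\perp$ Gaussian.

Put $\mathcal W_k=\xi\cdot(Z_j+\dots+Z_{j+k-1})$. Up to $o(\sqrt\alpha)$ in quadratic mean, this is a Gaussian random walk with step variance $\nu\alpha$. Condition on $\xi^1$ and on the part of $\xi^\perp$ orthogonal to $U_j^\perp$. This fixes the walk, and leaves $\xi\cdot U_j$ with a Lipschitz density equal to $\phi+o(1)$.

Event (15) then confines $\xi\cdot U_j$ to an interval ending at $y_0+o(1)$. Its length is $(\min_{1\le k\le n}\mathcal W_k)_+$, with an error $O(\Lambda_j)+o(\sqrt\alpha)$ in quadratic mean. The probability of (15) is therefore
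$$\phi(y_0)\,\mathbb E\big(\min_{1\le k\le n}\mathcal W_k\big)_++O(\Lambda_j)+o(\sqrt\alpha).$$
By Lemma 1(b), the same expression gives the fraction of nodes.

Kac's formula [18] states that a walk with independent, identically distributed, integrable steps satisfies
$$\mathbb E\max_{0\le k\le n}\mathcal W_k=\sum_{k=1}^n\frac{\mathbb E(\mathcal W_k)_+}{k}.$$
The difference between the maxima up to $n$ and up to $n-1$ is $(\min_{0\le k<n}(\mathcal W_n-\mathcal W_k))_+$. Reversing the order of the steps gives
$$\mathbb E\big(\min_{1\le k\le n}\mathcal W_k\big)_+=\frac{\mathbb E(\mathcal W_n)_+}{n}=\sqrt{\frac{\nu\alpha}{2\pi n}} .$$

Negative intervals contribute the same amount. Sum over $j$ and use Step 3 to discard the terms $\Lambda_j$. At most $Nt_0=O(NL)$ intervals begin before $t_0$, which is negligible compared with $Nt_{\rm obs}\sqrt\alpha$. The theorem follows. ∎

## 6 Final discussion

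Near a step, the network has three regimes: memory, loss of the pattern, and regular oscillation. In the setting of Theorem 3(ii), crossing the lower edge of the strip changes the mean overlap from $1-2\omega$ to zero. The transition that appears continuous in the finite systems of [1] is thus discontinuous in our limit.

The power law sets in at the same edge. On the memory side, $|m|=O(w)$ once per period after a short transient. By Lemma 1(b), intervals longer than a period then occur at a rate only $\tilde O(\alpha)$ per node and step. Inside the strip, the rate is of order $\sqrt\alpha$ and the distribution has exponent $3/2$. The law holds across the whole strip and, from a random start, for almost all parameters in an open region. It therefore does not by itself indicate a critical point.

The mechanism is visible in Eq. (12). The direction of the overlap vector receives random kicks from the choice of active nodes, together with a drift along the gradient of $E$. The drift exhausts itself because $E$ is bounded. What remains is a random walk, whose excursions are the permanence intervals.

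The results have definite limits. They concern $N\to\infty$ followed by small load and temperature, and Theorems 2(c) and 3 need $T\le\alpha$. In this limit the lost pattern is replaced by a spread state, whereas the small networks of [1] can hop to another stored pattern. We have not shown that the fitted exponents of those simulations already reflect the asymptotic regime. The cutoff of the power law at fixed $\alpha$, and the reported $1/f$ spectrum, remain open.
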